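\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\Sha}{\operatorname{Sh}}

\title{Failure of the chain lemma for symbol algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n$ be an integer divisible by $8$ or by the square of an odd prime, and let $k$ be a field containing a primitive $n$-th root of unity. We construct a field $F$ containing $k$ and two isomorphic symbol algebras of degree $n$ over $F$ that cannot be transformed into one another by changing one slot at a time. Thus the chain lemma, which holds in degrees $2$ and $3$, is false in degree $n$. If $k$ is a global field, one may take $F=k(s,t)$. If $n$ is a power of a prime $p$, one may take $F$ to have no non-trivial extensions of degree prime to $p$.
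\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 2$ be an integer, and let $F$ be a field containing a primitive $n$-th root of unity $\zeta$. For $a,b\in F^\times$, the symbol algebra $(a,b)$ is the central simple $F$-algebra of degree $n$ with generators $x,y$ and relations
\[x^n=a,\qquad y^n=b,\qquad yx=\zeta xy.\]
A \emph{presentation} of an $F$-algebra $A$ is a pair of scalars $a,b\in F^\times$, called its \emph{slots}, such that $A\simeq(a,b)$. The presentations with a given slot are well understood: $(a,b)\simeq(a,b')$ if and only if $b/b'$ is a norm from $F[X]/(X^n-a)$. The chain lemma is the assertion that these isomorphisms, and their analogues for the other slot, account for all isomorphisms between symbol algebras.

We will use a generous notion of chain. Two presentations of $A$ are \emph{adjacent} if some slot of the first and some slot of the second generate the same subgroup of $F^\times/F^{\times n}$. They are \emph{chain equivalent} if they are joined by a finite sequence of presentations of $A$ in which consecutive terms are adjacent.

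\begin{question}[Chain lemma]\label{question}
Are any two presentations of a symbol algebra of degree $n$ chain equivalent?
\end{question}

For $n=2$, the answer is affirmative by the Common Slot Theorem \cite[Theorem III.4.13]{lam}, which Elman and Lam \cite{elman-lam} extended to Pfister forms. For $n=3$, Rost \cite{rost-3} proved that an isomorphism $(a,b)\simeq(c,d)$ implies the existence of $e,f,g\in F^\times$ such that
\[(a,b)\simeq(a,e)\simeq(f,e)\simeq(f,g)\simeq(c,g)\simeq(c,d).\]
Tignol, in an appendix to \cite{rost-3}, showed that a single common slot does not suffice in this case. Chain lemmas are also known for algebras of degree $3$ in characteristic $3$, by Vishne \cite{vishne}, and for biquaternion algebras, by Sivatski \cite{sivatski}. When $n$ is prime and $F$ is a global field, Tate \cite{tate-k2} proved the chain lemma in the course of his computation of $K_2(F)/n$. Over arbitrary fields, Rost proved a chain lemma for symbols modulo a prime $p$ in which extensions of degree prime to $p$ are allowed; it is one of the ingredients of the proof of the Bloch--Kato Conjecture \cite{rost-icm,haesemeyer-weibel}. To our knowledge, Question~\ref{question} was open for every $n\geq4$.

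We show that the answer is negative in general.

\begin{thm}\label{main}
Let $n$ be divisible by $8$ or by the square of an odd prime, and let $k_0$ be a field containing a primitive $n$-th root of unity. There exist a field $F$ containing $k_0$ and a division algebra of degree $n$ over $F$ with two presentations that are not chain equivalent.

If $n$ is a power of a prime $p$, then $F$ can be chosen so that the degree of every finite extension of $F$ is a power of $p$.
\end{thm}

By the second assertion, the chain lemma in degree $8$ or $p^2$, for $p$ odd, is not restored by allowing extensions of degree prime to $2$ or $p$, respectively. Theorem~\ref{main} also disproves, in these degrees, the chain lemma for Kummer elements considered in \cite{rost-3}, because a chain of Kummer elements in which neighbors commute up to $\zeta$ gives a chain of adjacent presentations.

The next result shows that counterexamples exist over small fields, and gives a lower bound for the number of equivalence classes.

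\begin{thm}\label{main-global}
Let $p$ be a prime, and suppose that the largest power of $p$ dividing $n$ is $p^{r+1}$, where $r\geq1$. Let $k$ be a global field containing a primitive $n$-th root of unity. There exist $a,b\in k^\times$ such that the symbol algebra
\[(bs^p,\,at^{n/p})\]
of degree $n$ over $k(s,t)$ is a division algebra whose presentations fall into at least $p^{r(p-1)-1}$ chain equivalence classes.
\end{thm}

The exponent $r(p-1)-1$ is positive unless $p=2$ and $r=1$. Our results do not decide Question~\ref{question} when $n\geq 4$ is square-free or four times an odd square-free integer. In particular, it remains open for $n=4$ and for primes $n\geq5$.

Here is an outline of the proofs. In Section~\ref{sec-prelim}, we restate chain equivalence in terms of four moves on pairs of generators. In Section~\ref{sec-pairs}, we study the algebra $(bs^p,at^{n/p})$. It is obtained by extension of scalars from a graded ring whose component of degree zero is a Galois extension $L/k$, with group $G\simeq\Z/(n/p)\Z\times\Z/p\Z$. Its standard generators can be twisted by any cocycle $z\in Z^1(\Lambda,L^\times)$, where $\Lambda$ is a free abelian group of rank $2$ acting through $G$. By passing to lowest terms, we show that a move multiplies $z$ by a cocycle of an elementary kind; see Proposition~\ref{invariance}.

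The cocycles are the rational points of a torus $W$. In Section~\ref{sec-torus}, we construct a torsor over $W$, under another torus $S$, which is trivial at all products of elementary cocycles. Its fiber at $z$ is therefore an obstruction to chain equivalence. The obstruction is non-zero because $H^4(G,\Z)$ is smaller than the group of compatible classes of degree $4$ on the cyclic subgroups of $G$. This count is carried out in Appendix~\ref{appendix}, and the two theorems are deduced in Section~\ref{sec-proofs}.

Several of our tools are classical. The use of a division algebra with bicyclic residue field to reduce a question to the residue extension goes back to Platonov's work on $SK_1$ \cite{platonov}, which Voskresenski\u{\i} related to $R$-equivalence on tori \cite{voskresenskii}. The passage to graded rings is as in Amitsur--Saltman \cite{amitsur-saltman}; see \cite{tignol-wadsworth} for a systematic account. The resolution of $W$ is of the kind introduced by Colliot-Th\'el\`ene and Sansuc \cite{cts-r}.

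\subsection*{Notation}
We fix $n$ and $\zeta$. All fields contain $\zeta$, so their characteristic does not divide $n$, and all symbol algebras have degree $n$.

If $k$ is a field and $\Gamma$ is a totally ordered abelian group, $k[\Gamma]$ is the group algebra and $k((\Gamma))$ is the field of formal series with well-ordered support in $\Gamma$.

The character and cocharacter lattices of a torus $T$ are written $T^*$ and $T_*$. Weil restriction along a finite separable extension $E/k$ is written $R_{E/k}$.

\section{Preliminaries}\label{sec-prelim}

\subsection{Kummer pairs}
Let $A$ be a central division algebra of degree $n$ over a field $F$. A \emph{Kummer pair} is a pair $(u,v)$ of elements of $A^\times$ such that
\[vu=\zeta uv,\qquad u^n\in F^\times,\qquad v^n\in F^\times.\]
The elements $u^iv^j$, for $0\leq i,j<n$, then form an $F$-basis of $A$, and $(u^n,v^n)$ is a presentation of $A$. Every presentation arises in this way.

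We consider the following \emph{moves} from a Kummer pair $(u,v)$ to a Kummer pair $(u',v')$:
\begin{enumerate}
\item[(M1)] $(u',v')=(cu,dv)$, where $c,d\in F^\times$;
\item[(M2)] $(u',v')=(u^iv^j,u^{i'}v^{j'})$, where $ij'-ji'\equiv1\pmod n$;
\item[(M3)] $(u',v')=(wuw^{-1},wvw^{-1})$, where $w\in A^\times$;
\item[(M4)] $(u',v')$ is any Kummer pair such that $u'=u$.
\end{enumerate}
Each move can be undone by a sequence of moves.

\begin{lemma}\label{moves}
Let $(u,v)$ and $(u',v')$ be Kummer pairs in $A$ whose presentations are chain equivalent. Then $(u',v')$ is obtained from $(u,v)$ by a sequence of moves.
\end{lemma}

\begin{proof}
We may assume that the presentations are adjacent. The replacement of $(u,v)$ by $(v,u^{-1})$ is a move (M2). Applying it to either pair if needed, we may assume that $u^n$ and $(u')^n$ generate the same subgroup of $F^\times/F^{\times n}$. Then $(u')^n=(cu^i)^n$ for some $c\in F^\times$ and some $i$ prime to $n$. After moves (M2) and (M1), we have $(u')^n=u^n$. Now $u$ and $u'$ have the same minimal polynomial $X^n-u^n$, and so they are conjugate by the Skolem--Noether Theorem. We conclude by moves (M3) and (M4).
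\end{proof}

\subsection{Lattices and tori}
Let $G$ be a finite group and let $N$ be a $G$-lattice. We set
\[\Sha^2_\omega(G,N)=\on{Ker}\Bigl[H^2(G,N)\to\prod_{C}H^2(C,N)\Bigr],\]
where $C$ runs over the cyclic subgroups of $G$. If $P$ and $P'$ are permutation lattices, Shapiro's Lemma gives
\begin{equation}\label{permutation}
\Sha^2_\omega(G,P)=0,\qquad \on{Ext}^1_G(P',P)=0.
\end{equation}

We need the following consequence of Tate--Nakayama duality; see \cite[\S11]{voskresenskii} and \cite[Chapter I, \S4]{milne}.

\begin{thm}[Tate]\label{tate}
Let $L/k$ be a finite Galois extension of global fields with group $G$, and let $T$ be a $k$-torus split by $L$. For every place $v$ of $k$, let $G_v\subset G$ be a decomposition group. Then the finite groups
\[\on{Ker}\Bigl[H^1(k,T)\to\prod_vH^1(k_v,T)\Bigr]\]
and
\[\on{Ker}\Bigl[H^2(G,T^*)\to\prod_vH^2(G_v,T^*)\Bigr]\]
are dual to each other.
\end{thm}

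\section{Kummer pairs and cocycles}\label{sec-pairs}

In this section and the next, $n=mp$, where $p$ is a prime dividing $m$. We let $k$ be a field, and we let $a,b\in k^\times$ be such that
\[L=k(\alpha,\beta),\qquad \alpha^m=a,\quad\beta^p=b,\]
is a field of degree $n$ over $k$. We set $G=\on{Gal}(L/k)$.

\subsection{A graded symbol algebra}
Order $\Q^2$ lexicographically, and set
\[e_1=(1/m,0),\qquad e_2=(0,1/p),\qquad\Lambda=\Z e_1\oplus\Z e_2.\]
Fix a subgroup $\Gamma\subset\Q^2$ such that
\begin{equation}\label{gamma}
\Gamma\cap\Lambda=\Z^2.
\end{equation}
We will use $\Gamma=\Z^2$ and, when $n$ is a power of $p$, also $\Gamma=\Z_{(p)}^2$. Let $R=k[\Gamma]$ and $\Omega=k((\Gamma))$, and let $s,t\in R$ be the monomials of degrees $(1,0)$ and $(0,1)$.

Let $\mathcal A$ be the $R$-algebra with generators $x,y$ and relations
\[x^n=bs^p,\qquad y^n=at^m,\qquad yx=\zeta xy.\]
It is a free $R$-module with basis $x^iy^j$, for $0\leq i,j<n$. It is graded by $\Q^2$, with $\deg x=e_1$ and $\deg y=e_2$. The elements $y^p/t$ and $x^m/s$ have degree zero, they commute because $mp=n$, and they satisfy $(y^p/t)^m=a$ and $(x^m/s)^p=b$. We embed $L$ in $\mathcal A$ by setting
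\[\alpha=y^p/t,\qquad\beta=x^m/s.\]
The products of a monomial of $R$ and an element $x^iy^j$, where $0\leq i<m$ and $0\leq j<p$, form a basis of $\mathcal A$ as a left $L$-vector space. They are invertible, and their degrees are distinct by (\ref{gamma}). Therefore the component of degree zero of $\mathcal A$ is $L$, and all non-zero homogeneous elements of $\mathcal A$ are invertible.

Conjugation by $x$ and by $y$ induces automorphisms $\sigma$ and $\tau$ of $L$, given by
\[\sigma(\alpha)=\zeta^{-p}\alpha,\qquad\sigma(\beta)=\beta,\qquad\tau(\alpha)=\alpha,\qquad\tau(\beta)=\zeta^m\beta.\]
Thus $e_1\mapsto\sigma$ and $e_2\mapsto\tau$ define an isomorphism $\Lambda/\Z^2\simeq G$, through which we let $\Lambda$ act on $L$.

Let $U$ be the group of non-zero homogeneous elements of $\mathcal A$ whose degree lies in $\Lambda$, and consider its subgroups
\[Z=k^\times\ang{s,t},\qquad M=Z\ang{x,y}.\]
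The group $Z$ is central, and $M/Z\simeq(\Z/n\Z)^2$ with basis $x,y$. Moreover,
\begin{equation}\label{u-and-m}
U=L^\times M,\qquad L^\times\cap M=k^\times\ang{\alpha,\beta}.
\end{equation}

Now let
\[A=\mathcal A\otimes_R\Omega=(bs^p,at^m).\]
An element of $A$ is a formal sum of homogeneous elements of $\mathcal A$ whose degrees form a well-ordered set. Since non-zero homogeneous elements are invertible, the lowest term of a product is the product of the lowest terms. In particular, $A$ is a division algebra.

Given $w\in A^\times$, we may multiply its lowest term by a monomial of $R$ so as to obtain an element of $U$. By (\ref{gamma}), the result is well defined modulo $Z$. This gives a homomorphism
\[\ell\colon A^\times\to U/Z\]
which is trivial on $\Omega^\times$ and restricts to the projection on $U$. If $(u,v)$ is a Kummer pair, so is the pair of lowest terms of $u$ and $v$. Hence any representatives in $U$ of $\ell(u)$ and $\ell(v)$ form a Kummer pair.

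\subsection{Elementary cocycles}
Let $Z^1(\Lambda,L^\times)$ be the group of maps $z\colon\Lambda\to L^\times$ such that
\[z(\lambda+\mu)=z(\lambda)\cdot\lambda(z(\mu))\qquad\text{for all $\lambda,\mu\in\Lambda$.}\]
Evaluation at $e_1$ and $e_2$ identifies it with the group of pairs $(z_1,z_2)\in L^\times\times L^\times$ satisfying
\begin{equation}\label{cocycle}
z_1\,\sigma(z_2)=z_2\,\tau(z_1).
\end{equation}
If $\lambda\in\Z^2$, then $z(\lambda)z(\mu)=z(\mu)\cdot\mu(z(\lambda))$ for all $\mu\in\Lambda$. Hence $z$ restricts to a homomorphism $\Z^2\to k^\times$.

For every cocycle $z$, define
\[\varphi_z\colon U\to U,\qquad\varphi_z(w)=z(\deg w)\cdot w.\]
By the cocycle condition, $\varphi_z$ is a group automorphism, and $\varphi_z\varphi_{z'}=\varphi_{zz'}$. It preserves degrees, fixes $L^\times$ pointwise and maps $Z$ onto $Z$. It therefore takes Kummer pairs in $U$ to Kummer pairs. The presentation attached to $(\varphi_z(x),\varphi_z(y))$ is
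\begin{equation}\label{presentation}
\mathcal P_z=\bigl(b(cs)^p,\;a(dt)^m\bigr),\qquad\text{where } c=z(1,0),\ d=z(0,1)\in k^\times.
\end{equation}
The elements $\varphi_z(x)$ and $\varphi_z(y)$ belong to the $k(s,t)$-algebra generated by $x$ and $y$. Thus $\mathcal P_z$ is already a presentation of $(bs^p,at^m)$ over $k(s,t)$.

Let $\pi\colon\Lambda\to\Z$ be a surjective homomorphism, and let $L_\pi\subset L$ be the subfield fixed by $\on{Ker}(\pi)$. Then $\Lambda$ acts on $L_\pi$ through $\pi$. For $e\in L_\pi^\times$, let $z_{\pi,e}\in Z^1(\Lambda,L^\times)$ be the pullback along $\pi$ of the unique cocycle $\Z\to L_\pi^\times$ which sends $1$ to $e$. We call a cocycle \emph{elementary} if it is a coboundary or is of the form $z_{\pi,e}$, and we let
\[E\subset Z^1(\Lambda,L^\times)\]
be the subgroup generated by the elementary cocycles.

\begin{lemma}\label{kummer-cocycles}
Every cocycle with values in $k^\times\ang{\alpha,\beta}$ belongs to $E$.
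\end{lemma}

\begin{proof}
We write cocycles as pairs $(z_1,z_2)$. Let $\pi_1,\pi_2\colon\Lambda\to\Z$ be the basis dual to $e_1,e_2$. Then
\[z_{\pi_1,e}=(e,1)\quad\text{for $e\in k(\alpha)^\times$},\qquad z_{\pi_2,e}=(1,e)\quad\text{for $e\in k(\beta)^\times$}.\]
After multiplication by such cocycles, the given cocycle has the form $(\beta^j,\alpha^i)$. Equation (\ref{cocycle}) reads $\sigma(\alpha^i)/\alpha^i=\tau(\beta^j)/\beta^j$. Hence $e=\alpha^i\beta^j$ satisfies $\sigma(e)=\tau(e)$, that is, $e\in L_{\pi_1+\pi_2}$. We have $z_{\pi_1+\pi_2,e}=(e,e)$, and so
\[(\beta^j,\alpha^i)=(e,e)\cdot(\alpha^{-i},1)\cdot(1,\beta^{-j})\in E.\qedhere\]
\end{proof}

\subsection{The type of a Kummer pair}
Let $z\in Z^1(\Lambda,L^\times)$. We say that a Kummer pair $(u,v)$ in $A$ \emph{has type} $z$ if there exists a Kummer pair $(u_0,v_0)$ of elements of $M$ such that
\[\ell(u)=\varphi_z(u_0)Z,\qquad\ell(v)=\varphi_z(v_0)Z.\]
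The relation $v_0u_0=\zeta u_0v_0$ says that the matrix of $u_0,v_0$ in the basis $x,y$ of $M/Z$ has determinant $1$. Hence $u_0,v_0$ is a basis of $M/Z$, and the images of $\deg u_0$ and $\deg v_0$ generate $G$.

\begin{prop}\label{invariance}
Let $(u,v)$ be a Kummer pair in $A$ of type $z$.

(1) If $(u,v)$ also has type $z'$, then $z/z'\in E$.

(2) If $(u',v')$ is obtained from $(u,v)$ by a move, then $(u',v')$ has type $z\varepsilon$ for some $\varepsilon\in E$.
\end{prop}

\begin{proof}
Let $(u_0,v_0)$ be as in the definition of the type $z$.

(1) Set $z''=z/z'$. By assumption, $\varphi_{z''}(u_0)$ and $\varphi_{z''}(v_0)$ belong to $M$. By (\ref{u-and-m}), the values of $z''$ at $\deg u_0$ and $\deg v_0$ lie in $k^\times\ang{\alpha,\beta}$. This group is $G$-stable, so the $\lambda\in\Lambda$ for which $z''(\lambda)$ lies in it form a subgroup of $\Lambda$. The subgroup contains $\Z^2$, $\deg u_0$ and $\deg v_0$, and hence is equal to $\Lambda$. Now apply Lemma~\ref{kummer-cocycles}.

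(2) For the moves (M1) and (M2) we may take $\varepsilon=1$, because $\ell$ and $\varphi_z$ are homomorphisms and $\ell(\Omega^\times)=1$.

Consider the move (M3) given by $w\in A^\times$. By (\ref{u-and-m}), we may write $\ell(w)=\varphi_z(ew_0)Z$, where $e\in L^\times$ and $w_0\in M$. Conjugation by $w_0$ is trivial on $M/Z$. Conjugation by $e$ on $U$ is equal to $\varphi_\varepsilon$, where $\varepsilon$ is the coboundary $\lambda\mapsto e/\lambda(e)$. Thus
\[\ell(u')=\varphi_z\varphi_\varepsilon(u_0)Z,\qquad\ell(v')=\varphi_z\varphi_\varepsilon(v_0)Z,\]
and $(u',v')$ has type $z\varepsilon$.

Finally, consider a move (M4), so that $u'=u$. Write $\ell(v')=\varphi_z(v_1)Z$, where $v_1\in U$. Then $(u_0,v_1)$ is a Kummer pair, and hence $w=v_1v_0^{-1}$ commutes with $u_0$. The elements $u_0^iv_0^j$, for $0\leq i,j<n$, form a homogeneous $R$-basis of $\mathcal A$, and conjugation by $u_0$ multiplies $u_0^iv_0^j$ by $\zeta^{-j}$. It follows that $w\in\bigoplus_iRu_0^i$. Since $w$ is homogeneous, there is an $i$ such that
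\[\deg w-i\deg u_0\in\Gamma\cap\Lambda=\Z^2.\]
Therefore $w=e\gamma u_0^i$ for some $e\in L^\times$ and $\gamma\in Z$. Set $v_2=\gamma u_0^iv_0\in M$. Then $(u_0,v_2)$ is a Kummer pair, and
\[v_1=ev_2.\]

Let $C\subset G$ be the subgroup generated by the image of $\deg u_0$. As $e$ commutes with $u_0$, it belongs to $L^C$. The group $G/C=\on{Gal}(L^C/k)$ is cyclic, generated by the image $g$ of $\deg v_2$. Let $h$ be its order, and identify it with $\Z/h\Z$ by sending $g$ to $1$. Because $\Lambda$ is free of rank $2$, the surjection $\Lambda\to G/C=\Z/h\Z$ lifts to a surjection $\pi\colon\Lambda\to\Z$. We have $L^C\subset L_\pi$, and so the elementary cocycle $\varepsilon=z_{\pi,e}$ is defined. Set
\[\nu=e\cdot g(e)\cdots g^{h-1}(e)=N_{L^C/k}(e)\in k^\times.\]
For every integer $j$, we have $\varepsilon(\lambda)=\nu^j$ if $\pi(\lambda)=jh$, and $\varepsilon(\lambda)=\nu^je$ if $\pi(\lambda)=jh+1$. By construction, $\pi(\deg u_0)\equiv0$ and $\pi(\deg v_2)\equiv1$ modulo $h$. Hence
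\[\varphi_\varepsilon(u_0)Z=u_0Z,\qquad\varphi_\varepsilon(v_2)Z=ev_2Z=v_1Z.\]
Applying $\varphi_z$, we see that $(u',v')$ has type $z\varepsilon$.
\end{proof}

\begin{cor}\label{chain-implies-elementary}
Let $F$ be a field such that $k(s,t)\subset F\subset\Omega$, and let $z,z'\in Z^1(\Lambda,L^\times)$. Then $(bs^p,at^m)$ is a division algebra over $F$. If its presentations $\mathcal P_z$ and $\mathcal P_{z'}$ are chain equivalent over $F$, then $z/z'\in E$.
\end{cor}

\begin{proof}
The algebra becomes the division algebra $A$ over $\Omega$, and chain equivalence is preserved by extension of scalars. We may thus assume that $F=\Omega$. The Kummer pairs $(\varphi_z(x),\varphi_z(y))$ and $(\varphi_{z'}(x),\varphi_{z'}(y))$ have types $z$ and $z'$. By Lemma~\ref{moves}, the second is obtained from the first by a sequence of moves. By Proposition~\ref{invariance}(2), it also has type $z\varepsilon$ for some $\varepsilon\in E$. Proposition~\ref{invariance}(1) now gives $z/z'\in E$.
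\end{proof}

\section{A torsor under a torus}\label{sec-torus}

Let $W\subset R_{L/k}(\Gm)\times R_{L/k}(\Gm)$ be the subgroup scheme defined by equation (\ref{cocycle}), so that
\[W(k)=Z^1(\Lambda,L^\times).\]

\begin{lemma}\label{w-torus}
The group $W$ is a torus split by $L$, and there is an exact sequence of $G$-modules
\begin{equation}\label{w-sequence}
0\to\Z\to\Z[G]\to\Z[G]^2\to W^*\to0.
\end{equation}
\end{lemma}

\begin{proof}
Identify the character lattice of $R_{L/k}(\Gm)$ with $\Z[G]$. By (\ref{cocycle}), the character module of $W$ is the cokernel of
\[\Z[G]\to\Z[G]^2,\qquad f\mapsto\bigl(f(1-\tau),\,f(\sigma-1)\bigr).\]
As $\sigma$ and $\tau$ generate $G$, the kernel of this map is spanned by $\sum_{g\in G}g$. The same holds after tensoring with any field. Thus the map has the same rank over every field, and so its cokernel is torsion-free.
\end{proof}

Consider the permutation lattice
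\[Q_*=\bigoplus_{C}\Z[G/C]\otimes(W_*)^C,\]
where $C$ runs over the cyclic subgroups of $G$, and $G$ acts on the first factor of each tensor product. Let $q_*\colon Q_*\to W_*$ be the $G$-homomorphism which sends $gC\otimes w$ to $gw$. By construction,
\begin{equation}\label{onto}
\text{$(Q_*)^C\to(W_*)^C$ is surjective for every cyclic subgroup $C\subset G$.}
\end{equation}
In particular, $q_*$ is surjective. We obtain an exact sequence of $k$-tori
\begin{equation}\label{resolution}
1\to S\to Q\xrightarrow{q}W\to1,
\end{equation}
all split by $L$, in which $Q$ is quasi-trivial. Since $H^1(k,Q)=0$, the connecting homomorphism
\[\delta\colon W(k)\to H^1(k,S)\]
is surjective. The construction commutes with every extension of $k$ that is linearly disjoint from $L$.

\begin{prop}\label{obstruction}
Let $F$ be a field such that $k(s,t)\subset F\subset\Omega$, and let $z,z'\in W(k)$. If $\mathcal P_z$ and $\mathcal P_{z'}$ are chain equivalent over $F$, then $\delta(z)=\delta(z')$.
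\end{prop}

\begin{proof}
By Corollary~\ref{chain-implies-elementary}, it is enough to show that $\delta$ vanishes on elementary cocycles. Coboundaries are values of a homomorphism of tori $R_{L/k}(\Gm)\to W$. Likewise, $e\mapsto z_{\pi,e}$ defines a homomorphism $R_{L_\pi/k}(\Gm)\to W$, and $L_\pi=L^C$, where $C$ is the image of $\on{Ker}(\pi)\simeq\Z$ in $G$. In both cases the source has cocharacter lattice $\Z[G/C]$ for a cyclic subgroup $C$. The homomorphism is thus given by an element of $(W_*)^C$, and it lifts to $Q$ by (\ref{onto}). Hence elementary cocycles belong to $q(Q(k))=\on{Ker}(\delta)$.
\end{proof}

\begin{prop}\label{sha}
Let $p^r$ be the largest power of $p$ dividing $m$. The order of $\Sha^2_\omega(G,S^*)$ is divisible by $p^{r(p-1)-1}$.
\end{prop}

\begin{proof}
Consider the exact sequence of character lattices
\[0\to W^*\to Q^*\to S^*\to0.\]
Let $C\subset G$ be cyclic. By (\ref{onto}), the map $\hat H^0(C,Q_*)\to\hat H^0(C,W_*)$ of Tate cohomology groups is surjective. By duality and periodicity, $H^2(C,W^*)\to H^2(C,Q^*)$ is injective. The lattice $Q^*$ is a direct sum of lattices $\Z[G/C]$ with $C$ cyclic. Lemma~\ref{coker-injects} therefore shows that $\Sha^2_\omega(G,S^*)$ contains the cokernel of the restriction map
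\[H^2(G,W^*)\to\mathcal L^2(W^*),\]
where $\mathcal L^i$ is defined in (\ref{limit}). The connecting maps of (\ref{w-sequence}) give isomorphisms $H^2(H,W^*)\simeq H^4(H,\Z)$ for all subgroups $H\subset G$, compatibly with restriction and with the action of $G$. Thus this cokernel is isomorphic to that of $H^4(G,\Z)\to\mathcal L^4(\Z)$. We conclude by Lemma~\ref{count}.
\end{proof}

The next lemma is proved by the argument underlying the criterion of Saltman and Colliot-Th\'el\`ene--Sansuc for the retract rationality of a torus \cite{saltman,cts-flasque}; see \cite{scavia} for the version at a prime $p$.

\begin{lemma}\label{generic}
Suppose that $r(p-1)\geq2$, and let $\eta\in W(k(W))$ be the generic point. Then $N\delta(\eta)\neq0$ in $H^1(k(W),S)$ for every integer $N$ prime to $p$.
\end{lemma}

\begin{proof}
Suppose that $N\delta(\eta)=0$. Then there exist a dense open subset $V\subset W$ and a morphism $f\colon V\to Q$ such that $q\circ f$ is the restriction of the $N$-th power map of $W$. Set $B=L[V]^\times/L^\times$. Since $\on{Pic}(W_L)=0$, we have an exact sequence of $G$-lattices
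\[0\to W^*\to B\to D\to0,\]
where $D$ is the permutation lattice of divisors of $W_L$ supported outside $V_L$.

Pullback along $f$ is a $G$-homomorphism $f^*\colon Q^*\to B$ which restricts to multiplication by $N$ on $W^*$. By (\ref{permutation}), the inclusion $W^*\to Q^*$ extends to a $G$-homomorphism $g\colon B\to Q^*$. These maps induce homomorphisms $\bar f\colon S^*\to D$ and $\bar g\colon D\to S^*$. The endomorphism $N-gf^*$ of $Q^*$ vanishes on $W^*$, and hence the endomorphism $N-\bar g\bar f$ of $S^*$ factors through $Q^*$. It follows that multiplication by $N$ on $S^*$ factors through the permutation lattice $D\oplus Q^*$. By (\ref{permutation}), the integer $N$ annihilates $\Sha^2_\omega(G,S^*)$. By Proposition~\ref{sha}, it is divisible by $p$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{main-global}}\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
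By assumption, we may write $n=mp$, where $p$ is prime and the largest power $p^r$ dividing $m$ satisfies $r(p-1)\geq2$. Let $k_1=k_0(a,b)$, where $a$ and $b$ are independent variables, and form the sequence (\ref{resolution}) over $k_1$. Let $k_2=k_1(W)$, and let $\eta\in W(k_2)$ be the generic point. As $k_2/k_1$ is regular, $k_2(\alpha,\beta)$ has degree $n$ over $k_2$.

We apply Sections~\ref{sec-pairs} and~\ref{sec-torus} with $k=k_2$, $\Gamma=\Z^2$ and $F=k_2(s,t)$. By Corollary~\ref{chain-implies-elementary}, the algebra $(bs^p,at^m)$ is a division algebra over $F$. By Lemma~\ref{generic}, we have $\delta(\eta)\neq0$. Proposition~\ref{obstruction} shows that the presentations $\mathcal P_1$ and $\mathcal P_\eta$ are not chain equivalent.

Now suppose that $n$ is a power of $p$. Let $k$ be the fixed field of a Sylow $p$-subgroup of the absolute Galois group of the perfect closure of $k_2$. Every finite subextension of $k/k_2$ has degree prime to $p$, and every finite extension of $k$ has $p$-power degree. In particular, $k(\alpha,\beta)$ has degree $n$ over $k$. By Lemma~\ref{generic} and restriction-corestriction, $\delta(\eta)$ remains non-zero in $H^1(k,S)$.

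Let $\Gamma=\Z_{(p)}^2$, which satisfies (\ref{gamma}), and let $F=k((\Gamma))$. As before, $\mathcal P_1$ and $\mathcal P_\eta$ are presentations of a division algebra over $F$ that are not chain equivalent. The valued field $F$ is maximally complete, and hence henselian and defectless. Thus the degree of a finite extension of $F$ is the product of its residue degree and its ramification index. The first is a power of $p$ by the choice of $k$. So is the second, because $\Gamma$ is divisible by every prime other than $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-global}]
Set $m=n/p$. We first choose $a$ and $b$ so that all decomposition groups of $L/k$ are cyclic.

Let $\Sigma$ be a non-empty finite set of places of $k$, containing the archimedean places and the places dividing $n$. The image of
\[\prod_{v\in\Sigma}k_v^{\times n}\times\prod_{v\notin\Sigma}\mathcal O_v^\times\]
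in the id\`ele class group is an open subgroup of finite index. By class field theory and the Chebotarev Density Theorem, it contains the class of a uniformizer at some place $v_1\notin\Sigma$. In other words, there exists $a\in k^\times$ which is an $n$-th power at the places of $\Sigma$, has valuation $1$ at $v_1$, and is a unit elsewhere. The same argument for $\Sigma\cup\{v_1\}$ gives a further place $v_2$ and an element $b\in k^\times$ which is an $n$-th power at the places of $\Sigma\cup\{v_1\}$, has valuation $1$ at $v_2$, and is a unit elsewhere.

The $n$-th Hilbert symbol of $a$ and $b$ is trivial at all places other than $v_2$. By reciprocity it is trivial at $v_2$, and so $a$ is an $n$-th power at $v_2$. The extension $k(\alpha)/k$ is totally ramified of degree $m$ at $v_1$ and split at $v_2$, while $k(\beta)/k$ is totally ramified of degree $p$ at $v_2$. Hence $[L:k]=n$. At each place of $\Sigma\cup\{v_1,v_2\}$ one of $a,b$ is an $n$-th power, and $L/k$ is unramified at the remaining places. Therefore every decomposition group is cyclic.

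It follows that the second group in Theorem~\ref{tate}, for the torus $S$, contains $\Sha^2_\omega(G,S^*)$. By that theorem and Proposition~\ref{sha}, the group $H^1(k,S)$ has at least $p^{r(p-1)-1}$ elements. Since $\delta$ is surjective, Proposition~\ref{obstruction} shows that the presentations $\mathcal P_z$, for $z\in W(k)$, fall into at least that many chain equivalence classes over $k(s,t)$. The algebra is a division algebra by Corollary~\ref{chain-implies-elementary}.
\end{proof}

\appendix

\section{Restriction to cyclic subgroups}\label{appendix}

Let $G$ be a finite abelian group and let $N$ be a $G$-module. For every subgroup $H\subset G$, the group $G$ acts on $H^i(H,N)$. We define
\begin{equation}\label{limit}
\mathcal L^i(N)=\varprojlim_C H^i(C,N)^G,
\end{equation}
where the limit is taken over the cyclic subgroups $C\subset G$, with respect to restriction. There is a restriction map
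\[\rho^i_N\colon H^i(G,N)\to\mathcal L^i(N),\]
natural in $N$. If $N$ is a lattice, the kernel of $\rho_N^2$ is $\Sha^2_\omega(G,N)$.

\begin{lemma}\label{coker-injects}
Let $0\to N\to P\to N'\to0$ be an exact sequence of $G$-lattices, where $P$ is a direct sum of lattices $\Z[G/C']$ with $C'$ cyclic. Suppose that $H^2(C,N)\to H^2(C,P)$ is injective for every cyclic subgroup $C\subset G$. Then $\on{Coker}(\rho_N^2)$ embeds in $\Sha^2_\omega(G,N')$.
\end{lemma}

\begin{proof}
We first show that $\rho^2_P$ is an isomorphism. We may assume that $P=\Z[G/C']$. Let $H\subset G$ be a subgroup. The $H$-orbits in $G/C'$ are permuted transitively by $G$, and all stabilizers are equal to $H\cap C'$. By Shapiro's Lemma, restriction to $H\cap C'$, followed by projection onto the coefficient of the trivial coset, is an isomorphism
\[H^2(H,P)^G\xrightarrow{\ \sim\ }H^2(H\cap C',\Z).\]
These isomorphisms commute with restriction, and they identify $\rho_P^2$ with the map
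\[H^2(C',\Z)\to\varprojlim_CH^2(C\cap C',\Z).\]
In a compatible family, the component at $C$ equals the component at $C\cap C'$, which is the restriction of the component at $C'$. Hence this map is bijective.

By hypothesis, $\mathcal L^2(N)\to\mathcal L^2(P)$ is injective. We may thus regard $\mathcal L^2(N)$ as a subgroup of $H^2(G,P)$. Under this identification, the image of $\rho_N^2$ is the image of $H^2(G,N)\to H^2(G,P)$, that is, the kernel of $H^2(G,P)\to H^2(G,N')$. We obtain an injection $\on{Coker}(\rho_N^2)\to H^2(G,N')$. Its image lies in the kernel of $\rho^2_{N'}$, because the composition $\mathcal L^2(N)\to\mathcal L^2(P)\to\mathcal L^2(N')$ is zero.
\end{proof}

\begin{lemma}\label{count}
Let $G=\Z/m\Z\times\Z/p\Z$, where $p$ is a prime and the largest power of $p$ dividing $m$ is $p^r$, with $r\geq1$. The order of the cokernel of $H^4(G,\Z)\to\mathcal L^4(\Z)$ is divisible by $p^{r(p-1)-1}$.
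\end{lemma}

\begin{proof}
The integral cohomology of a finite cyclic group vanishes in odd degrees, so the K\"unneth formula gives
\[H^4(G,\Z)\simeq\Z/m\Z\oplus\Z/p\Z\oplus\Z/p\Z.\]
The $p$-primary part of this group has order $p^{r+2}$.

The $p$-primary part of $\mathcal L^4(\Z)$ is the limit of the groups $H^4(C,\Z)$ over the cyclic $p$-subgroups $C\subset G$. The group $H^4(C,\Z)$ is cyclic of order $|C|$, generated by the square of a faithful character, viewed as a class in $H^2(C,\Z)$. If $C\neq1$, then $C$ has a unique maximal subgroup, and restriction to this subgroup is surjective with kernel of order $p$. We may therefore construct a compatible family by induction on $|C|$, with exactly $p$ choices for every non-trivial $C$.

The group $\Z/p^r\Z\times\Z/p\Z$ has $p+1$ subgroups of order $p$, and $p$ cyclic subgroups of order $p^j$ for each $2\leq j\leq r$. Thus it has $rp+1$ non-trivial cyclic subgroups, and the $p$-primary part of $\mathcal L^4(\Z)$ has order $p^{rp+1}$. The order of the cokernel is divisible by $p^{rp+1}/p^{r+2}=p^{r(p-1)-1}$.
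\end{proof}

\begin{thebibliography}{99}

\bibitem{amitsur-saltman}
S.~A. Amitsur and D.~Saltman, \emph{Generic abelian crossed products and $p$-algebras}, J. Algebra \textbf{51} (1978), 76--87.

\bibitem{cts-r}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{La $R$-\'equivalence sur les tores}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 175--229.

\bibitem{cts-flasque}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{Principal homogeneous spaces under flasque tori: applications}, J. Algebra \textbf{106} (1987), 148--205.

\bibitem{elman-lam}
R.~Elman and T.~Y. Lam, \emph{Pfister forms and $K$-theory of fields}, J. Algebra \textbf{23} (1972), 181--213.

\bibitem{haesemeyer-weibel}
C.~Haesemeyer and C.~Weibel, \emph{Norm varieties and the chain lemma (after Markus Rost)}, Algebraic topology, Abel Symp., vol.~4, Springer, 2009, 95--130.

\bibitem{lam}
T.~Y. Lam, \emph{Introduction to quadratic forms over fields}, Graduate Studies in Mathematics, vol.~67, Amer. Math. Soc., 2005.

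\bibitem{milne}
J.~S. Milne, \emph{Arithmetic duality theorems}, second ed., BookSurge, 2006.

\bibitem{platonov}
V.~P. Platonov, \emph{The Tannaka--Artin problem and reduced $K$-theory}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{40} (1976), 227--261.

\bibitem{rost-3}
M.~Rost, \emph{The chain lemma for Kummer elements of degree $3$}, with an appendix by J.-P. Tignol, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{328} (1999), 185--190.

\bibitem{rost-icm}
M.~Rost, \emph{Norm varieties and algebraic cobordism}, Proceedings of the International Congress of Mathematicians (Beijing, 2002), vol.~II, 77--85.

\bibitem{saltman}
D.~J. Saltman, \emph{Retract rational fields and cyclic Galois extensions}, Israel J. Math. \textbf{47} (1984), 165--215.

\bibitem{scavia}
F.~Scavia, \emph{Retract rationality and algebraic tori}, Canad. Math. Bull. \textbf{63} (2020), 173--186.

\bibitem{sivatski}
A.~S. Sivatski, \emph{The chain lemma for biquaternion algebras}, J. Algebra \textbf{350} (2012), 170--173.

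\bibitem{tate-k2}
J.~Tate, \emph{Relations between $K_2$ and Galois cohomology}, Invent. Math. \textbf{36} (1976), 257--274.

\bibitem{tignol-wadsworth}
J.-P. Tignol and A.~R. Wadsworth, \emph{Value functions on simple algebras, and associated graded rings}, Springer Monographs in Mathematics, Springer, 2015.

\bibitem{vishne}
U.~Vishne, \emph{Generators of central simple $p$-algebras of degree $3$}, Israel J. Math. \textbf{129} (2002), 175--187.

\bibitem{voskresenskii}
V.~E. Voskresenski\u{\i}, \emph{Algebraic groups and their birational invariants}, Translations of Mathematical Monographs, vol.~179, Amer. Math. Soc., 1998.

\end{thebibliography}

\end{document}
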